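\documentclass{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ds}{\,\mathrm{d}s}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Convergence of elastic flows\\ without length penalisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the $L^2$-gradient flow of the elastic energy of closed curves in the round sphere $\Sph^n$, with the length neither penalised nor constrained. Although the Palais--Smale condition fails, we show that the length remains bounded and that every solution converges smoothly to a free elastica. The same scheme, applied in the hyperbolic plane, shows that the conformally constrained Willmore flow of every torus of revolution exists for all time and converges.
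\end{abstract}

\section{Introduction}

Consider a smooth closed immersed curve $f\colon\Sph^1\to M$ in a space form of curvature $S_0$. We write $s$ for its arc length, $L$ for its length, $\kappa$ for its curvature vector and $\nabla$ for the normal part of the covariant derivative with respect to $s$. The elastic energy and its $L^2$-gradient are
\begin{equation}\label{eq:energy}
 \E(f)=\frac12\int_{\Sph^1}|\kappa|^2\ds,\qquad V=\nabla^2\kappa+\frac12|\kappa|^2\kappa+S_0\kappa .
\end{equation}
Curves with $V=0$ are called \emph{free elastica} \cite{LS84}. Their natural evolution equation is the \emph{free elastic flow}
\begin{equation}\label{eq:free}
 \partial_tf=-V .
\end{equation}
The idea of deforming curves on a manifold towards geodesics by decreasing their elastic energy goes back to Langer and Singer \cite{LS87}. One usually adds a term $\lambda L$ with $\lambda>0$ to the energy, because without it the Palais--Smale condition can fail, see \cite{Lin98} and Remark~\ref{rem:helix}.

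Global existence of elastic flows in $\R^n$ is due to Dziuk, Kuwert and Sch\"atzle \cite{DKS02}. Dall'Acqua and Spener \cite{DS17} carried their method over to the hyperbolic plane $\Hyp^2$. There Fenchel's theorem and interpolation inequalities bound all derivatives of the curvature, isometries bring the curve back to a compact set, and subconvergence follows once the length is bounded. The penalisation is needed only for this last bound. On the sphere, Dall'Acqua, Laux, Lin, Pozzi and Spener \cite{DLLPS18} obtained global existence for $\lambda\ge0$, but subconvergence only for $\lambda>0$. For $\lambda>0$, Pozzetta \cite{Poz22} improved this to convergence.

Without penalisation the behaviour depends on the ambient space. In the Euclidean plane every closed solution has unbounded length, see \cite{MW25,AW26} for results on the asymptotic shape. In $\Hyp^2$, M\"uller and Spener \cite{MS20} found a sharp energy threshold above which the length can be unbounded. The case of the sphere has, to our knowledge, remained open. We show that there is no threshold there.

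\begin{thm}\label{thm:sphere}
Let $n\ge2$ and let $f_0\colon\Sph^1\to\Sph^n$ be a smooth immersion with $\E(f_0)\le E_0$.
\begin{enumerate}[(i)]
\item The flow \eqref{eq:free} has a smooth solution $f\colon\Sph^1\times[0,\infty)\to\Sph^n$ with $f(\cdot,0)=f_0$.
\item There is a constant $C$ depending only on $E_0$ such that
\[ L(f(\cdot,t))\le C\,(1+L(f_0))^3\qquad\text{for all }t\ge0 .\]
\item As $t\to\infty$, $f(\cdot,t)$ converges in $C^\infty$, without reparametrisation, to a free elastica.
\end{enumerate}
\end{thm}

Lifting a finite cover of the curve extends (i) and (iii) to all quotients of $\Sph^n$. Together with the results above, this shows that the free elastic flow in a space form converges for all closed initial curves if and only if $S_0>0$.

Our second result concerns a flow that fixes the length instead of penalising it. Rotating a closed curve $f=(f_1,f_2)$ in the half-plane model of $\Hyp^2$ about the horizontal axis gives a torus in $\R^3$. Its Willmore energy is $\pi\E(f)$ \cite{BG86,LS84}, and its conformal class is determined by $L$. Dall'Acqua, M\"uller, Rupp and Schlierf \cite{DMRS25} introduced a Willmore flow that preserves the conformal class. For tori of revolution they reduced it to
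\begin{equation}\label{eq:willmore}
 \partial_tf=-\frac{V-\lambda\kappa}{2f_2^4},\qquad
 \lambda=\frac{\int f_2^{-4}\ip{V}{\kappa}\ds}{\int f_2^{-4}|\kappa|^2\ds}.
\end{equation}
They proved that a maximal solution exists, and that it is global and converges unless the total hyperbolic curvature tends to zero along a sequence of times. They obtained convergence when the Willmore energy is at most $8\pi$, or when $L<2\pi|m|$ with $m$ the turning number. Whether singularities occur in general was left open. They do not.

\begin{thm}\label{thm:willmore}
For every smooth immersion $f_0\colon\Sph^1\to\Hyp^2$, the maximal solution of \eqref{eq:willmore} exists for all time and converges in $C^\infty$ to an immersion satisfying $V=\lambda_\infty\kappa$ for some $\lambda_\infty\in\R$. Hence the conformally constrained Willmore flow of any torus of revolution converges smoothly to a conformally constrained Willmore torus.
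\end{thm}

Both proofs follow the scheme of \cite{DS17} and end with the usual \L ojasiewicz--Simon argument \cite{Sim83,CFS09,Poz22}. The main new ingredient is the length bound in Theorem~\ref{thm:sphere}(ii). A long, almost critical curve in the sphere can close up in only two ways: either $L+\frac34\E$ is close to $\pi\mathbb Z$, or the curve is close to a helix. Near helices the length satisfies a second order differential inequality in time. We deduce that each increase of $L$ by $\pi$ costs energy, and that the flow can pay this cost only finitely often.

Section~\ref{sec:geo} collects the geometric identities and evolution equations. We bound the length in Section~\ref{sec:length} and prove both theorems in Section~\ref{sec:lte}. Two routine arguments are deferred to the Appendix.

\section{The ambient spaces and evolution of geometric quantities}\label{sec:geo}

Throughout, $\|\cdot\|$ is the norm of $L^2(\mathrm ds)$, a dot denotes a time derivative, and
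\[ q=|\kappa|^2,\qquad p=|\nabla\kappa|^2,\qquad \eta=\partial_sq=2\ip{\kappa}{\nabla\kappa}. \]

\subsection{The sphere}

For a curve in $\Sph^n\subset\R^{n+1}$ with unit tangent $\tau=\partial_sf$ we have
\begin{equation}\label{eq:frenet}
 \partial_s\tau=-f+\kappa,\qquad \partial_s\kappa=\nabla\kappa-q\tau,\qquad \partial_s\nabla\kappa=\nabla^2\kappa-\tfrac12\eta\tau .
\end{equation}
Fenchel's theorem in $\R^{n+1}$ gives $2\pi\le\int\sqrt{1+q}\ds$, and therefore
\begin{equation}\label{eq:fenchel}
 4\pi^2\le L(L+2\E).
\end{equation}
So the energy bounds the length from below. It does not bound it from above, even for critical points.

\begin{remark}\label{rem:helix}
A helix in $\Sph^3$ with curvature $k>0$ and torsion $\vartheta=(1+k^2/2)^{1/2}$ is a free elastica. It has the form $s\mapsto(c_1e^{i\alpha s},c_2e^{i\beta s})$ with $\alpha>\beta>0$, $\alpha\beta=\vartheta$ and $\alpha^2+\beta^2=1+k^2+\vartheta^2$. Thus $\alpha/\beta=1+k+O(k^2)$. For large $j\in\mathbb N$ we may choose $k$ with $\alpha/\beta=1+1/j$. This gives closed free elastica with $L\sim2\pi j$ and $\E\sim\pi/j$.
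\end{remark}

The product $\E L$ stays away from zero in these examples. The next lemma shows that this is necessary. The matrix $\mathcal M$ in its proof represents the Killing field that Langer and Singer \cite{LS84} associate with an elastica.

\begin{lemma}\label{lem:gap}
A closed curve in $\Sph^n$ with $L\ge1$ and $\E L\le1/900$ satisfies $\|V\|\ge\sqrt\E/L$.
\end{lemma}

\begin{proof}
Write $v\wedge w=vw^t-wv^t$ and use the operator norm on matrices. Put
\[ \Pi=f\wedge\tau,\qquad \mathcal M=f\wedge\nabla\kappa+\tfrac12q\,\Pi-\tau\wedge\kappa . \]
From \eqref{eq:frenet} we find $\partial_s\Pi=f\wedge\kappa$ and $\partial_s\mathcal M=f\wedge V$, and after an integration by parts
\[ \int\mathcal M\ds=\int\big(\tfrac32q\,\Pi-2\tau\wedge\kappa\big)\ds . \]
Since $\tau\kappa^t=-\Pi\,\partial_s\Pi$ and the curve is closed,
\[ \Big|\int\tau\kappa^t\ds\Big|=\Big|\int(\Pi-\Pi(0))\,\partial_s\Pi\ds\Big|\le\Big(\int|\kappa|\ds\Big)^2\le2\E L . \]
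The mean value of $\mathcal M$ thus has norm at most $3\E/L+8\E\le11\E$. It follows that $|\mathcal M|\le11\E+\sqrt L\|V\|$ everywhere. On the other hand $\mathcal M\tau=\kappa+\frac12qf$, so $|\mathcal M|\ge|\kappa|\ge\sqrt{2\E/L}$ at some point. The claim follows because $11\E\le\frac{11}{30}\sqrt{\E/L}$ and $\sqrt2-\frac{11}{30}>1$.
\end{proof}

\subsection{The hyperbolic plane and Willmore surfaces of revolution}\label{sec:hyp}

Let $\Hyp^2=\{y_2>0\}$ carry the metric $y_2^{-2}|\mathrm dy|^2$. Horizontal translations and dilations generate a transitive group $\Gamma$ of isometries. Given a solution of \eqref{eq:willmore}, fix $x_0\in\Sph^1$ and introduce the new time
\begin{equation}\label{eq:time}
 \tilde t=\int_0^t\frac{\mathrm dt'}{2f_2(x_0,t')^4}.
\end{equation}
Dropping the tilde, we obtain the $\Gamma$-invariant equation
\begin{equation}\label{eq:general}
 \partial_tf=-aG,\qquad G=V-\lambda\kappa,
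\end{equation}
where $a=(f_2(x_0,t)/f_2)^4$ and $\lambda$ is determined by $\int a\ip{G}{\kappa}\ds=0$. The multiplier is well defined because $\Hyp^2$ has no closed geodesics. Since $|\partial_s\log f_2|\le1$, we have $e^{-2L}\le a\le e^{2L}$.

In \cite{DMRS25} the assumption on the total curvature serves to control $\lambda$. We use instead a hyperbolic version of the scaling argument of \cite{DKS02}.

\begin{lemma}\label{lem:multiplier}
For every closed curve in $\Hyp^2$ and every $\lambda\in\R$,
\[ |\lambda|\,L\le\cosh(L)\,\big(L+\E+\sqrt L\,\|V-\lambda\kappa\|\big). \]
\end{lemma}

\begin{proof}
Let $h=\cosh\operatorname{dist}(\cdot,f(x_0))$. The Hessian of $h$ is $h$ times the metric. Choose a unit normal $\nu$, write $\kappa=k\nu$ and put $u=\mathrm dh(\nu)$. Along the curve
\[ \partial_su=-k\,\partial_sh,\qquad \partial_s^2h=h+ku . \]
Hence $\int ku\ds=-\int h\ds$ and $\int u\,\partial_s^2k\ds=-\frac12\int k^2(h+ku)\ds$. These identities give
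\[ \int\ip{V-\lambda\kappa}{u\nu}\ds=\int h\,\big(1+\lambda-\tfrac12k^2\big)\ds . \]
It remains to note that $1\le h\le\cosh L$ and $|u|\le\cosh L$.
\end{proof}

\subsection{Evolution equations}

We take the basic formulas from \cite[Lemma 2.4]{DS17}, where they are proved in every dimension and for every $S_0$. Let $\nabla_t$ be the normal part of the covariant time derivative.

\begin{lemma}\label{lem:evo}
If $\partial_tf=X$ is normal and $N$ is a normal vector field, then
\begin{align*}
 \partial_t(\mathrm ds)&=-\ip{X}{\kappa}\ds,\\
 \nabla_t\kappa&=\nabla^2X+\ip{X}{\kappa}\kappa+S_0X,\\
 \nabla_t\nabla N&=\nabla\nabla_tN+\ip{X}{\kappa}\nabla N+\ip{N}{\kappa}\nabla X-\ip{N}{\nabla X}\kappa .
\end{align*}
\end{lemma}

In particular, the hyperbolic flow \eqref{eq:general} preserves $L$ and satisfies $\dot\E=-\int a|G|^2\ds$. The flow \eqref{eq:free} in $\Sph^n$ satisfies
\begin{equation}\label{eq:P}
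 \dot\E=-\|V\|^2,\qquad \dot L=P:=\int\ip{\kappa}{V}\ds=\int\big(q+\tfrac12q^2-p\big)\ds,\qquad P^2\le2\E\|V\|^2 .
\end{equation}
We also need the second derivative of the length, which is computed in Appendix~\ref{sec:tech}.

\begin{lemma}\label{lem:Pdot}
Along \eqref{eq:free} in $\Sph^n$,
\[ \dot P=2\|\nabla V\|^2-2\|V\|^2-\int\big(2\ip{V}{\kappa}^2+3q|V|^2\big)\ds+R, \]
where
\[ R=\int\big((p+3q+q^2)\ip{V}{\kappa}-3\eta\ip{V}{\nabla\kappa}\big)\ds . \]
\end{lemma}

\section{A bound on the length}\label{sec:length}

In this section all curves lie in $\Sph^n$ and satisfy $\E\le E_0$. The letter $C$ denotes constants that depend only on $E_0$.

\subsection{Long curves that are almost critical}

Assume that $L\ge1$ and put
\[ I=p+q+\tfrac14q^2,\qquad J=\int I\ds,\qquad \xi=q+\tfrac12q^2-p,\qquad \zeta=\xi+i\eta . \]
The function $I$ is constant on free elastica, and $\zeta$ vanishes on the helices of Remark~\ref{rem:helix}. We have
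\begin{equation}\label{eq:algebra}
 I+\xi=2q+\tfrac34q^2,\qquad 2I+\xi=p+3q+q^2,\qquad |\xi|\le2I,\qquad|\eta|\le I .
\end{equation}
Differentiating and substituting $\nabla^2\kappa=V-(1+\frac q2)\kappa$, we find
\begin{equation}\label{eq:ode}
\begin{gathered}
 \partial_sI=2\ip{\nabla\kappa}{V},\\
 \partial_s\xi=(2+\tfrac32q)\eta-2\ip{\nabla\kappa}{V},\qquad \partial_s\eta=-2\xi+2\ip{\kappa}{V}.
\end{gathered}
\end{equation}

Every normal field $N$ satisfies
\begin{equation}\label{eq:sup}
 \|N\|_\infty^2\le\|N\|^2+2\|N\|\|\nabla N\| .
\end{equation}
As $2\E\le J$ and $\|\nabla\kappa\|^2\le J$, this gives $\|q\|_\infty\le3\sqrt{2\E J}$. By \eqref{eq:P} and \eqref{eq:algebra},
\begin{equation}\label{eq:J}
 J=4\E+\frac34\int q^2\ds-P .
\end{equation}
Here $\int q^2\ds\le2\E\|q\|_\infty\le\frac12J+C\E$. Together with \eqref{eq:ode}, we obtain
\begin{equation}\label{eq:basic}
 \|q\|_\infty\le C\sqrt{\E J},\qquad J\le C\big(\E+\sqrt\E\,\|V\|\big),\qquad \Big\|I-\frac JL\Big\|_\infty\le2\sqrt J\,\|V\| .
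\end{equation}

Up to the forcing by $V$, the system \eqref{eq:ode} rotates $\zeta$ through an angle of about $2L+\frac32\E$ in one period. If this angle is far from $2\pi\mathbb Z$, periodicity forces $\zeta$ to be small.

\begin{lemma}\label{lem:helix}
There is $L_*\ge1$, depending only on $E_0$, such that the conditions
\[ L\ge L_*,\qquad \|V\|\le\sqrt\E/L,\qquad \cos\big(2L+\tfrac32\E\big)\le0 \]
imply $\|\zeta\|_\infty\le C\sqrt\E\,\|V\|$.
\end{lemma}

\begin{proof}
By \eqref{eq:basic} we have $J\le C\E$ and $I\le C\E/L$. In particular $I\le1$ if $L_*$ is large. With $\omega=2+\frac34q$, the last two equations in \eqref{eq:ode} read
\[ \partial_s\zeta+i\omega\zeta=\tfrac{3i}4q\bar\zeta+F,\qquad |F|\le2\sqrt I\,|V| . \]
We remove the term $q\bar\zeta$ by a change of variable. Let $\psi=2\eta-8iq+iI$. Then $|\psi|\le11I$, and \eqref{eq:algebra} and \eqref{eq:ode} give
\[ \partial_s\psi+4i\psi=24q-3q^2+4\ip{\kappa}{V}+2i\ip{\nabla\kappa}{V}. \]
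Set $z=\zeta-\frac i{32}\psi\bar\zeta$, so that $|z|\ge\frac12|\zeta|$. We have
\[ \partial_s(\psi\bar\zeta)+i\omega\psi\bar\zeta=(\partial_s\psi+2i\omega\psi)\bar\zeta+\psi\big(\bar F-\tfrac{3i}4q\zeta\big). \]
The terms $\frac{3i}4q\bar\zeta$ therefore cancel in the equation for $z$. Using $|\zeta|\le3I\le3$, we are left with
\[ |\partial_sz+i\omega z|\le C\big(I^2|\zeta|+\sqrt I\,|V|\big). \]
Now multiply $z$ by $\exp(i\int_0^s\omega)$ and integrate the derivative of the product over one period, starting at an arbitrary point. Since $z$ is periodic and $\int\omega\ds=2L+\frac32\E$,
\[ \big|e^{i(2L+\frac32\E)}-1\big|\,\|z\|_\infty\le\frac CL\|\zeta\|_\infty+C\sqrt\E\,\|V\| . \]
The first factor is at least $\sqrt2$. For large $L_*$ the first term on the right can be absorbed.
\end{proof}

\subsection{A differential inequality for the length}

\begin{prop}\label{prop:ineq}
Let $f$ solve \eqref{eq:free}. At every time at which $L\ge L_*$, $P\ge0$ and $\cos(2L+\frac32\E)\le0$, we have
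\[ \dot P\ge\frac{8\E}{L}P-(2+C\E)\|V\|^2 . \]
\end{prop}

\begin{proof}
Let $D=\E\|V\|(\|V\|+\|\nabla V\|)$. By \eqref{eq:sup} we have $\int q|V|^2\ds\le4D$. By Young's inequality any fixed multiple of $D$ is at most $2\|\nabla V\|^2+C\E\|V\|^2$. In view of Lemma~\ref{lem:Pdot}, it suffices to show that
\begin{equation}\label{eq:R}
 R\ge\frac{8\E}LP-CD .
\end{equation}

\emph{Case 1: $\|V\|\le\sqrt\E/L$.} Here $J\le C\E$, and by \eqref{eq:algebra}
\[ R=\int\big((2I+\xi)\ip{V}{\kappa}-3\eta\ip{V}{\nabla\kappa}\big)\ds . \]
Lemma~\ref{lem:helix} and \eqref{eq:basic} bound $\xi$, $\eta$ and $I-J/L$ pointwise by $C\sqrt\E\|V\|$. Thus $R\ge2JP/L-C\E\|V\|^2$. By \eqref{eq:J} we have $J\ge4\E-P$. As $P\ge0$ and $P^2\le2\E\|V\|^2$, this proves \eqref{eq:R}.

\emph{Case 2: $\|V\|\ge\sqrt\E/L$.} Now $8\E P/L\le C\E\|V\|^2$, so we only need $|R|\le CD$. We first claim that
\begin{equation}\label{eq:qJ}
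 \|q\|_\infty\sqrt J\le C\E\|V\| .
\end{equation}
If $\|V\|\le\sqrt\E$, then \eqref{eq:basic} gives $J\le C\E$ and $q\le I\le J/L+2\sqrt J\|V\|\le C\sqrt\E\|V\|$. If $\|V\|\ge\sqrt\E$, it gives $\|q\|_\infty\sqrt J\le C\sqrt\E J\le C\E\|V\|$. This proves \eqref{eq:qJ}.

Using $\eta=\partial_sq$ and $p=\frac12\partial_s\eta-\ip{\kappa}{\nabla^2\kappa}$, we integrate by parts:
\begin{align*}
 \int\eta\ip{V}{\nabla\kappa}\ds&=-\int q\big(\ip{\nabla V}{\nabla\kappa}+\ip{V}{\nabla^2\kappa}\big)\ds,\\
 \int p\ip{V}{\kappa}\ds&=-\int\big(\tfrac12\eta\ip{\nabla V}{\kappa}+\tfrac12\eta\ip{V}{\nabla\kappa}+\ip{\kappa}{\nabla^2\kappa}\ip{V}{\kappa}\big)\ds .
\end{align*}
Since $|\nabla^2\kappa|\le|V|+(1+q)|\kappa|$, it follows that
\[ |R|\le C\int q\big(|V|^2+|\nabla\kappa||\nabla V|+(1+q)|\kappa||V|\big)\ds . \]
By \eqref{eq:basic}, both $\|\nabla\kappa\|$ and $\|(1+q)\kappa\|$ are at most $C\sqrt J$. Hence \eqref{eq:qJ} yields $|R|\le CD$.
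\end{proof}

\begin{prop}\label{prop:length}
Every smooth solution of \eqref{eq:free} in $\Sph^n$, defined on an interval $[0,T)$, satisfies $L\le C(1+L(f_0))^3$.
\end{prop}

\begin{proof}
Put $\ell=L+\frac34\E$, so that $\dot\ell\le P$. Let $k_0$ be the least integer with $k_0\pi\ge\max\{\ell(0),L_*+E_0\}$. Suppose that $\sup\ell>(K+1)\pi$ for an integer $K\ge k_0$. We have to show that $K\le C(k_0+1)^3$.

For $k_0\le k\le K$, let $t_k^+$ be the first time at which $\ell=k\pi+\frac{3\pi}4$, and let $t_k^-$ be the last earlier time at which $\ell=k\pi+\frac\pi4$. The intervals $W_k=[t_k^-,t_k^+]$ are disjoint and ordered by $k$. On $W_k$ we have $\cos2\ell\le0$ and $L_*\le L\le(k+1)\pi$, and
\begin{equation}\label{eq:window}
 \int_{W_k}P_+\dt\ge\frac\pi2,\qquad\text{where }P_+=\max\{P,0\}.
\end{equation}
Moreover $\E>0$ on $W_k$, since otherwise the flow would be stationary after $t_k^+$. Write $\E_k^\pm=\E(t_k^\pm)$.

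\emph{Step 1. The energy decays faster than the length grows.} On $W_k$ consider the Lipschitz function $w=\min\{P_+/\E,\,1/(k+1)\}$. We claim that almost everywhere
\begin{equation}\label{eq:w}
 \frac{8P_+}{\pi(k+1)}\le\dot w+\Big(\frac2\E+C\Big)\|V\|^2 .
\end{equation}
Where $0<P/\E<1/(k+1)$, we have $\dot w\ge\dot P/\E$ because $\E$ is non-increasing, and Proposition~\ref{prop:ineq} applies. On the remaining set $\dot w=0$ almost everywhere. There either $P_+=0$, or $P/(k+1)\le P^2/\E\le2\|V\|^2$. This proves \eqref{eq:w}.

We integrate \eqref{eq:w} over $W_k$. By \eqref{eq:window} and $0\le w\le1/(k+1)$,
\[ \frac3{k+1}\le2\log\frac{\E_k^-}{\E_k^+}+C(\E_k^--\E_k^+). \]
Summing over the intervals that precede $W_k$ gives
\[ 3\log\frac{k+1}{k_0+1}\le2\log\frac{E_0}{\E_k^-}+CE_0 . \]
Consequently $\E L\le C(k_0+1)^{3/2}(k+1)^{-1/2}$ on $W_k$. So there is an integer $k_1$ with $k_0\le k_1\le C(k_0+1)^3$ such that $\E L\le1/900$ on $W_k$ whenever $k_1\le k\le K$.

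\emph{Step 2. The remaining intervals.} We may assume that $K\ge k_1$. For $k_1\le k\le K$, Lemma~\ref{lem:gap} and \eqref{eq:P} give $P\le\sqrt2\,L\|V\|^2$ on $W_k$. By \eqref{eq:window},
\[ \frac1{k+1}\le2\sqrt2\,(\E_k^--\E_k^+). \]
Summation yields $K+2\le(k_1+1)e^{2\sqrt2E_0}$, as required.
\end{proof}

\section{Long time existence and convergence}\label{sec:lte}

We treat both flows in the form \eqref{eq:general}. In the \emph{spherical case} $M=\Sph^n$, $a=1$ and $\lambda=0$. In the \emph{hyperbolic case} $M=\Hyp^2$, and $a$ and $\lambda$ are as in Section~\ref{sec:hyp}. Constants may now depend on $f_0$ and on the number of derivatives, but not on time.

\subsection{Interpolation and gradient inequalities}

Let $N$ be a normal field along a closed curve, $0\le i<k$ and $2\le r\le\infty$. Then
\begin{equation}\label{eq:GN}
 \|\nabla^iN\|_{L^r}\le C\big(\|N\|+\|\nabla^kN\|\big)^\alpha\|N\|^{1-\alpha},\qquad\alpha=\frac{i+\frac12-\frac1r}{k},
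\end{equation}
where $C$ depends only on $i,k,r$ and a lower bound for $L$. See \cite[Section 4.1 and Appendix C]{DS17}. The proof given there uses only that $\nabla$ is a metric connection, so it applies in $\Sph^n$ as well.

The following gradient inequality is standard. We include its proof in Appendix~\ref{sec:tech}.

\begin{lemma}\label{lem:LS}
Let $f_\infty$ be a smooth closed curve with $V=\lambda_\infty\kappa$, where $\lambda_\infty=0$ in the spherical case. There are $\rho,C>0$ and $\theta\in(0,\frac12]$ such that every smooth curve $f$ with $\|f-f_\infty\|_{C^5}\le\rho$ is immersed and satisfies
\[ |\E(f)-\E(f_\infty)|^{1-\theta}\le C\|V-\lambda\kappa\| . \]
Here $\lambda=0$ in the spherical case. In the hyperbolic case $\lambda\in\R$ is arbitrary and we assume that $L(f)=L(f_\infty)$.
\end{lemma}

\subsection{Proof of Theorems \ref{thm:sphere} and \ref{thm:willmore}}

\textbf{Short time existence.} For \eqref{eq:willmore} this is contained in \cite[Theorem 1.1]{DMRS25}. For \eqref{eq:free} it is standard, since writing the curve as a normal graph over $f_0$ gives a strictly parabolic quasilinear system, see \cite[Section 3]{DS17} and \cite{DLLPS18,Poz22}. Take a maximal solution and write it in the form \eqref{eq:general}, on a time interval $[0,T)$.

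In the spherical case, \eqref{eq:fenchel} and Proposition~\ref{prop:length} bound $L$ from below and above. In the hyperbolic case $L$ is constant and Lemma~\ref{lem:multiplier} applies. In both cases, therefore,
\begin{equation}\label{eq:apriori}
 C^{-1}\le L\le C,\quad C^{-1}\le a\le C,\quad \int_0^T\|G\|^2\dt\le C,\quad\lambda^2\le C(1+\|G\|^2).
\end{equation}

\textbf{Global existence.} \emph{Step 1. Uniform bounds on the derivatives of the curvature.} Fix $m\ge1$ and put
\[ y=\|\nabla^m\kappa\|^2,\qquad Y=1+\|\nabla^{m+2}\kappa\|,\qquad\delta=\frac1{2m+4}. \]
By a \emph{monomial} we mean a product $Q=|\nabla^{i_1}\kappa|\cdots|\nabla^{i_b}\kappa|$ with $b\ge1$ and all $i_\nu\le m+1$. Its \emph{weight} is $d=\sum_\nu(i_\nu+1)$. H\"older's inequality and \eqref{eq:GN} give $\|Q\|\le CY^{(d-(b+1)/2)/(m+2)}$ and, for $b\ge2$, $\int Q\ds\le CY^{(d-b/2-1)/(m+2)}$. Hence
\begin{equation}\label{eq:monomial}
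\begin{aligned}
 \|Q\|&\le CY^{1-\delta}&&\text{if }d\le m+3,\\
 \int Q\ds&\le CY^{2-\delta}&&\text{if }b\ge3\text{ and }d\le2m+6 .
\end{aligned}
\end{equation}

Let $X=-aV+\lambda a\kappa$ be the velocity. Lemma~\ref{lem:evo} gives by induction
\[ \nabla_t\nabla^m\kappa=\nabla^{m+2}X+S_0\nabla^mX+\sum_{i+j+l=m}\nabla^iX*\nabla^j\kappa*\nabla^l\kappa, \]
where $*$ denotes linear combinations of contractions with constant coefficients. The derivative of $\mathrm ds$ contributes a term of the same type. Thus
\begin{equation}\label{eq:ydot}
 \frac12\dot y=\int\Big\langle\nabla^m\kappa,\ \nabla^{m+2}X+S_0\nabla^mX+\sum_{i+j+l=m}\nabla^iX*\nabla^j\kappa*\nabla^l\kappa\Big\rangle\ds .
\end{equation}

In the hyperbolic case, the transitive group $\Gamma$ multiplies the function $y_2^{-4}$ by constants. Each covariant derivative of this function is therefore bounded by a multiple of the function itself. So for $1\le j\le m+2$, $|\partial_s^ja|$ is bounded by a constant plus a linear combination of monomials of weight at most $j-1$. In the spherical case this is trivial. For $i\le m$ it follows that $|\nabla^i(aV)-a\nabla^{i+2}\kappa|$ is bounded by monomials of weight at most $i+3$.

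Consider first the contribution of $-aV$ to \eqref{eq:ydot}. After two integrations by parts, the leading term is
\[ -\int\ip{\nabla^{m+2}\kappa}{\nabla^m(aV)}\ds\le-\int a|\nabla^{m+2}\kappa|^2\ds+CY^{2-\delta}. \]
The term containing $S_0$ and the terms with $i=m$ are bounded by $C\|\nabla^m(aV)\|\,\|(1+q)\nabla^m\kappa\|\le CY^{2-\delta}$. The terms with $i<m$ are covered by the second line of \eqref{eq:monomial}.

Next replace $X$ by $a\kappa$. The second entry of the scalar product in \eqref{eq:ydot} is then bounded by $C|\nabla^{m+2}\kappa|$ plus monomials of weight at most $m+3$. So the contribution of $\lambda a\kappa$ is at most $C|\lambda|\sqrt y\,Y$.

By Young's inequality, $\dot y+cY^2\le C+C\lambda^2y$ for some $c>0$. Using \eqref{eq:apriori} and $y\le CY^{2-2\delta}$, we arrive at
\[ \dot y+y\le C+C\|G\|^2y . \]
As $\|G\|^2$ is integrable, $y$ is bounded on $[0,T)$. By \eqref{eq:GN} all $\nabla^m\kappa$ are uniformly bounded. In the hyperbolic case Fenchel's theorem \cite[Theorem 2.3]{DS17} gives $\|\kappa\|^2\ge4\pi^2/L$, so the formula in \eqref{eq:willmore} shows that $\lambda$ is bounded. Hence all the norms $|X|_k:=\sum_{i\le k}\|\nabla^iX\|_\infty$ are bounded on $[0,T)$.

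\emph{Step 2. Control of the parametrisation.} We claim that if
\begin{equation}\label{eq:integrable}
 \int_0^T|X|_k\dt<\infty\qquad\text{for all }k,
\end{equation}
then $f(\cdot,t)$ converges smoothly to an immersion as $t\to T$. The case $k=0$ keeps $f$ in a compact set. The function $u=\log|\partial_xf|$ satisfies $\partial_tu=-\ip{X}{\kappa}$ and so is bounded. Since $\partial_x=e^u\partial_s$, bounds on $u,\dots,\partial_x^{k-1}u$ imply $|\partial_t\partial_x^ku|\le C|X|_k$. By induction all derivatives of $u$ are bounded. Hence $\|\partial_tf\|_{C^k}\le C|X|_k$, and the claim follows.

If $T<\infty$, then \eqref{eq:integrable} holds by Step 1. In the hyperbolic case $f_2$ then stays bounded, so by \eqref{eq:time} the original existence time is finite too. Restarting the flow at the limit contradicts maximality. Therefore $T=\infty$.

\textbf{Convergence.} By \eqref{eq:apriori} there are times $t_j\to\infty$ with $\|G(t_j)\|\to0$. Let $f^j$ be the solution obtained from $f$ by a time-independent reparametrisation that gives $f^j(\cdot,t_j)$ constant speed. In the hyperbolic case we also apply an element of $\Gamma$, so that $f^j(\cdot,t_j)$ passes through $(0,1)$. By Step 1 and the bounds on the length, a subsequence of $f^j(\cdot,t_j)$ converges smoothly to an immersion $f_\infty$. It satisfies $V=\lambda_\infty\kappa$, and $\E(f_\infty)=\E_\infty:=\lim_{t\to\infty}\E$. We may assume that $\E>\E_\infty$ at all times, since otherwise the flow becomes stationary.

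Take $\rho$ and $\theta$ from Lemma~\ref{lem:LS}. Choose $\beta\in(0,1)$ with $\sigma:=1-(1-\theta)(2-\beta)>0$. Applying \eqref{eq:GN} to $X$ with sufficiently many derivatives gives $|X|_k\le C\|G\|^\beta$ for each $k$. As long as $\|f^j(\cdot,t)-f_\infty\|_{C^5}\le\rho$, we obtain
\begin{equation}\label{eq:decay}
 |X|_k\le C\frac{\|G\|^2}{\|G\|^{2-\beta}}\le C\frac{-\dot\E}{(\E-\E_\infty)^{1-\sigma}}=-\frac C\sigma\frac{\mathrm d}{\mathrm dt}(\E-\E_\infty)^\sigma .
\end{equation}
In this neighbourhood we also have $\|\partial_tf^j\|_{C^5}\le C|X|_5$, with $C$ independent of $j$. So until $f^j$ leaves the neighbourhood,
\[ \|f^j(\cdot,t)-f_\infty\|_{C^5}\le\|f^j(\cdot,t_j)-f_\infty\|_{C^5}+C(\E(t_j)-\E_\infty)^\sigma,\qquad t\ge t_j . \]
For large $j$ the right-hand side is less than $\rho/2$, so $f^j$ never leaves. Then \eqref{eq:decay} holds for all $t\ge t_j$ and implies \eqref{eq:integrable}. By Step 2, $f$ converges smoothly. The limit satisfies $G=0$ because $\|G(t_j)\|\to0$. Together with Proposition~\ref{prop:length}, this proves Theorem~\ref{thm:sphere}.

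In the hyperbolic case $f_2(x_0,\cdot)$ converges to a positive number. By \eqref{eq:time} the original time therefore tends to infinity as well. This proves Theorem~\ref{thm:willmore}.\qed

\appendix
\section{Technical proofs}\label{sec:tech}

\begin{proof}[Proof of Lemma \ref{lem:Pdot}]
Let $\partial_tf=X$ be normal. By Lemma~\ref{lem:evo},
\[ \partial_tp=2\ip{\nabla\kappa}{\nabla\nabla_t\kappa}+2p\ip{X}{\kappa}+\ip{2q\nabla\kappa-\eta\kappa}{\nabla X}. \]
We differentiate $P=\int(q+\frac12q^2-p)\ds$ and integrate by parts. Since $2(\nabla^2\kappa+\kappa+q\kappa)=2V+q\kappa$, this gives
\[ \dot P=\int\Big(\ip{2V+q\kappa}{\nabla_t\kappa}-\ip{2q\nabla\kappa-\eta\kappa}{\nabla X}-(p+q+\tfrac12q^2)\ip{X}{\kappa}\Big)\ds . \]
Now insert $\nabla_t\kappa=\nabla^2X+X+\ip{X}{\kappa}\kappa$ and use $\nabla(q\kappa)+2q\nabla\kappa-\eta\kappa=3q\nabla\kappa$. We obtain
\[ \dot P=\int\Big(2\big\langle V,\nabla^2X+X+\ip{X}{\kappa}\kappa\big\rangle+\ip{X}{Z}\Big)\ds, \]
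where
\[ Z=3\nabla(q\nabla\kappa)-p\kappa+\tfrac12q^2\kappa=3qV+3\eta\nabla\kappa-(p+3q+q^2)\kappa . \]
Setting $X=-V$ gives the claim.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:LS}]
We use the following consequence of \cite[Corollary 3.11]{Chi03}, see also \cite{Rup20}. Let $H_1\hookrightarrow H_0$ be a dense embedding of Hilbert spaces, and let $\mathcal F$ be analytic near a critical point $v_0\in H_1$. Suppose that $\mathcal F$ has an $H_0$-gradient which is analytic as a map from $H_1$ to $H_0$, and whose derivative at $v_0$ is Fredholm of index zero. Then $|\mathcal F(v)-\mathcal F(v_0)|^{1-\theta}\le C\|\operatorname{grad}\mathcal F(v)\|_{H_0}$ near $v_0$, for some $\theta\in(0,\frac12]$.

For small $\rho$, the curve $f$ is a reparametrisation of $f_N=\exp_{f_\infty}N$, where $N$ is a normal field along $f_\infty$ that is small in $W^{4,2}$. In the spherical case put $\mathcal F(N)=\E(f_N)$, with $H_1=W^{4,2}$ and $H_0=L^2$. In the hyperbolic case put
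\[ \mathcal F(N,\lambda)=\E(f_N)+\lambda\big(L(f_N)-L(f_\infty)\big) \]
and add a factor $\R$ to both spaces.

The $N$-component of the gradient is affine in $\nabla^4N$, with coefficients that depend analytically on $N,\dots,\nabla^3N$ and $\lambda$. Since $W^{4,2}\hookrightarrow C^3$, both $\mathcal F$ and its gradient are analytic. At the critical point, the derivative of the gradient is a compact perturbation of $\nabla^4+1$, extended by the identity on $\R$. It is therefore Fredholm of index zero.

By the first variation formula, the $N$-component of the gradient has norm at most $C\|V-\lambda\kappa\|$. The $\lambda$-component vanishes when $L(f)=L(f_\infty)$. This proves the lemma in the spherical case, and in the hyperbolic case for $|\lambda-\lambda_\infty|\le\varepsilon$ with some $\varepsilon>0$. If $|\lambda-\lambda_\infty|>\varepsilon$ and $\rho$ is small, then $\|V-\lambda\kappa\|$ is bounded away from zero, because $f_\infty$ is not a geodesic. The inequality then holds after increasing $C$.
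\end{proof}

\begin{thebibliography}{DLLPS18}

\bibitem[AW26]{AW26} B.~Andrews and G.~Wheeler. Jellyfish exist. arXiv:2601.21227, 2026.

\bibitem[BG86]{BG86} R.~Bryant and P.~Griffiths. Reduction for constrained variational problems and $\int k^2/2\,ds$. \emph{Amer. J. Math.} 108:525--570, 1986.

\bibitem[CFS09]{CFS09} R.~Chill, E.~Fa\v sangov\'a and R.~Sch\"atzle. Willmore blowups are never compact. \emph{Duke Math. J.} 147:345--376, 2009.

\bibitem[Chi03]{Chi03} R.~Chill. On the \L ojasiewicz--Simon gradient inequality. \emph{J. Funct. Anal.} 201:572--601, 2003.

\bibitem[DKS02]{DKS02} G.~Dziuk, E.~Kuwert and R.~Sch\"atzle. Evolution of elastic curves in $\R^n$: existence and computation. \emph{SIAM J. Math. Anal.} 33:1228--1245, 2002.

\bibitem[DLLPS18]{DLLPS18} A.~Dall'Acqua, T.~Laux, C.-C.~Lin, P.~Pozzi and A.~Spener. The elastic flow of curves on the sphere. \emph{Geom. Flows} 3:1--13, 2018.

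\bibitem[DMRS25]{DMRS25} A.~Dall'Acqua, M.~M\"uller, F.~Rupp and M.~Schlierf. Dimension reduction for Willmore flows of tori: fixed conformal class and analysis of singularities. arXiv:2502.12606, 2025.

\bibitem[DS17]{DS17} A.~Dall'Acqua and A.~Spener. The elastic flow of curves in the hyperbolic plane. arXiv preprint, 2017.

\bibitem[Lin98]{Lin98} A.~Linn\'er. Curve-straightening and the Palais--Smale condition. \emph{Trans. Amer. Math. Soc.} 350:3743--3765, 1998.

\bibitem[LS84]{LS84} J.~Langer and D.~A.~Singer. The total squared curvature of closed curves. \emph{J. Differential Geom.} 20:1--22, 1984.

\bibitem[LS87]{LS87} J.~Langer and D.~A.~Singer. Curve-straightening in Riemannian manifolds. \emph{Ann. Global Anal. Geom.} 5:133--150, 1987.

\bibitem[MS20]{MS20} M.~M\"uller and A.~Spener. On the convergence of the elastic flow in the hyperbolic plane. \emph{Geom. Flows} 5:40--77, 2020.

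\bibitem[MW25]{MW25} T.~Miura and G.~Wheeler. The free elastic flow for closed planar curves. \emph{J. Funct. Anal.} 289:111030, 2025.

\bibitem[Poz22]{Poz22} M.~Pozzetta. Convergence of elastic flows of curves into manifolds. \emph{Nonlinear Anal.} 214:112581, 2022.

\bibitem[Rup20]{Rup20} F.~Rupp. On the \L ojasiewicz--Simon gradient inequality on submanifolds. \emph{J. Funct. Anal.} 279:108708, 2020.

\bibitem[Sim83]{Sim83} L.~Simon. Asymptotics for a class of non-linear evolution equations, with applications to geometric problems. \emph{Ann. of Math.} 118:525--571, 1983.

\end{thebibliography}
\end{document}
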